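\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\res}{\upharpoonright}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\baire}{\omega^\omega}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{cproof}
  {\begin{proof}[Proof of Claim]\renewcommand{\qedsymbol}{$\dashv$}}
  {\end{proof}}

\title[A short construction of an $F_\sigma$ mcg]
{A short construction of an $F_\sigma$ maximal cofinitary group}
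\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Mejak and
Schrittesser that some $\Pi^0_1$ subset of Baire space freely generates a
$\Sigma^0_2$ maximal cofinitary group. Maximality rests on a counting
argument. Freeness, cofinitariness and the complexity of the group all come
from one lemma about short cycles in a graph.
\end{abstract}

\maketitle

\section*{Introduction}

Following Cameron \cite{cameron}, a subgroup of $S_\infty$ is called
\emph{cofinitary} if each of its elements other than the identity fixes only
finitely many points. A \emph{maximal cofinitary group}, or \emph{mcg}, is a
cofinitary group which lies in no larger one. Zorn's lemma provides such
groups, and none of them is countable (see \cite{adeleke} and \cite{truss}).
We are concerned with how simply an mcg can be defined.

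Assuming $V=L$, Gao and Zhang \cite{gao_zhang} found an mcg with a $\Pi^1_1$
set of generators, and Kastermans \cite{kastermans} found one which is itself
$\Pi^1_1$. Kastermans also showed that no $K_\sigma$ set contains an mcg.
Horowitz and Shelah \cite{horowitz_shelah} then constructed a Borel mcg in
$\mathsf{ZF}$, and Schrittesser \cite{constructing} simplified their
construction and made it arithmetical. Finally, Mejak and Schrittesser
\cite{mejak_schrittesser} obtained the following.

\begin{theorem}[Mejak--Schrittesser]\label{main}
Some $\Pi^0_1$ subset of $\baire$ is a free basis of a $\Sigma^0_2$ mcg.
\end{theorem}

In this paper we give a simpler proof of Theorem \ref{main}. Like the
original proof, it is carried out in $\mathsf{ZF}$ and yields a strong form
of maximality: every injection from $\omega$ to $\omega$ agrees infinitely
often with an element of the group.

The outline is that of \cite{horowitz_shelah} and \cite{constructing}. One
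lets a free group of rank continuum act on a sequence of rapidly growing
finite sets and alters the generators at almost disjoint sets of places.
Fixed points are controlled by examining the lowest of the finite sets which
a cycle visits. We take these ideas from those papers, along with the
comparison of pairs of points by the words which connect them. The use of
binary expansions to obtain almost disjointness, and of an incomparability
requirement to keep the construction closed, comes from Schrittesser's work
\cite{compactness} on eventually different families. It was applied to
groups in \cite{mejak_schrittesser}.

The simplification comes from four changes.
\begin{enumerate}
\item A generator is indexed by a set of instructions of the form ``send $a$
to $b$''. In \cite{mejak_schrittesser} the index codes a function and two
auxiliary sequences.
\item An instruction is carried out by one transposition. Treating the
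transpositions as edges of a graph removes the case analysis from the proof
of cofinitariness.
\item If a function is already matched by a word in the unaltered generators,
the alterations must not destroy the match. In \cite{mejak_schrittesser} this
is ensured by ``superspacedness'', which takes a second partial order and the
``semaphore'' algorithm. We only use words which match the function at many
points of one finite set, so the few altered points do not matter. (Words are
also counted in \cite{horowitz_shelah}, within a longer case division.)
\item We never decode the generators from an element of the group. We show
that the element bounds them, and then use compactness.
\end{enumerate}

\subsection*{Structure of the paper}

Section \ref{notation} fixes notation and recalls a standard closure property
of $\Pi^0_1$ sets. Section \ref{constructing} contains the whole proof of
Theorem \ref{main}. Section \ref{limitations} comments on what the
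construction leaves open.

\section{Notation}\label{notation}

We identify $n\in\omega$ with $\{0,\dots,n-1\}$, and elements of $2^\omega$
with subsets of $\omega$. For $s,t\subseteq\omega$, we write
$s\sqsubseteq t$ if $s=t\cap k$ for some $k\in\omega$. Let $D_n$ be the
finite set with $n=\sum_{j\in D_n}2^j$. Every finite subset of $\omega$ is of
this form, and $D_n\subseteq n$.

Fix a computable bijection $k\mapsto(a_k,b_k)$ from $\omega$ onto
$\omega\times\omega$ with $a_k,b_k\le k$, for instance Cantor's. We denote
its inverse by $\#$.

The free group on $A$ is $\F(A)$. Its elements are reduced words, $\lh(w)$ is
the length of $w$, and words act from right to left. If the letters of $w$
are binary sequences of length at least $n$, then $w\res n$ is the word
obtained by restricting each letter to $n$, \emph{without cancelling}. Thus
$w\res n$ has the same length and exponents as $w$. It is reduced if $w$ is
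reduced and distinct letters of $w$ have distinct restrictions. We let $W_n$
be the set of words in $\F(2^n)$ of length at most $n$.

In the following standard fact, $\le$ is the pointwise order. By interleaving,
the fact also applies to finite tuples in place of $f$.

\begin{fact}\label{bounded}
If $P\subseteq\baire\times\baire\times\omega$ is $\Pi^0_1$ and
$\beta\colon\baire\times\omega\to\baire$ is total and computable, then
$(\exists f\le\beta(h,p))\,P(f,h,p)$ is a $\Pi^0_1$ property of $(h,p)$.
\end{fact}

\begin{proof}
Write $P(f,h,p)$ as $(\forall n)\,R(f\res n,h\res n,p)$ with $R$ computable.
The finite sequences $t$ below $\beta(h,p)$ which satisfy
$R(t\res n,h\res n,p)$ for all $n\le\lh(t)$ form a finitely branching tree on
$\omega$. By K\H{o}nig's lemma, it has a branch if and only if it has nodes
of every length. Whether it has a node of a given length is decidable from
$h$ and $p$.
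\end{proof}

\section{Constructing the group}\label{constructing}

\subsection{An action with finite orbits}

We start from the action used in \cite{horowitz_shelah} and
\cite{constructing}, with a stronger requirement on the size of the intervals
than in the latter.

\begin{lemma}\label{intervals}
There are a computable partition of $\omega$ into consecutive finite
intervals $I_0,I_1,\dots$ and a computable sequence of homomorphisms
$\sigma_n\colon\F(2^n)\to\Sym(I_n)$ such that for every $n$:
\begin{enumerate}[label=\textup{(I\arabic*)}]
\item\label{free} for each $v\in I_n$, the map $w\mapsto\sigma_n(w)(v)$ is
injective on $W_n$;
\item\label{large} $|I_n|>\sum_{m<n}|I_m|+n|W_n|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $s\in2^n$, extend the partial injection $w\mapsto sw$ of $W_n$ to a
permutation $\pi(s)$ of $W_n$. This determines a homomorphism
$\pi\colon\F(2^n)\to\Sym(W_n)$. For $w\in W_n$, the permutation $\pi(w)$
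sends the empty word to $w$, so $\pi$ is injective on $W_n$. Identify $I_n$
with a disjoint union of copies of $\Sym(W_n)$, taking enough of them for
\ref{large}, and let $\sigma_n(w)$ be left multiplication by $\pi(w)$ on each
copy. Then \ref{free} holds. Making the least possible choice at each step
gives a computable construction.
\end{proof}

The \emph{level} $\ell(v)$ of $v\in\omega$ is the $n$ with $v\in I_n$. Note
that $\ell(v)\le v$. For $x\in2^\omega$, define $e_x\in S_\infty$ by
\[
e_x\res I_n:=\sigma_n(x\res n),
\]
and extend $x\mapsto e_x$ to a homomorphism $w\mapsto e_w$ on
$\F(2^\omega)$. Every $e_w$ permutes each $I_n$.

\subsection{Instructions}

We read $k\in\omega$ as the instruction to send $a_k$ to $b_k$. If $a_k$ and
$b_k$ lie in the same $I_n$ and $\sigma_n(w)(a_k)=b_k$ for some $w\in W_n$,
we put $\delta(k):=w$. This word is unique by \ref{free}. In all other cases
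$\delta(k)$ is undefined. Write $j\prec k$ if $\delta(j)$ and $\delta(k)$ are
defined,
\[
\ell(a_j)<\ell(a_k)\quad\text{and}\quad\delta(k)\res\ell(a_j)=\delta(j).
\]

\begin{definition}
Let $x\subseteq\omega$. We say that $k$ is \emph{active in $x$} if $k\in x$
and
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{up} $\ell(a_k)\le\ell(b_k)$;
\item\label{binary} $x\cap k\sqsubseteq D_{\ell(a_k)}$;
\item\label{new} there is no $j\in x\cap k$ with $j\prec k$.
\end{enumerate}
We then call $\ell(a_k)$ a \emph{site} of $x$.
\end{definition}

Whether $k$ is active in $x$ is decidable from $k$ and $x\res(k+1)$.

\begin{lemma}\label{sparse}
\leavevmode
\begin{enumerate}
\item If $j<k$ are active in $x$, then $\ell(a_j)\le\ell(b_j)<\ell(a_k)$.
\item If $x\ne y$, then $x$ and $y$ have only finitely many sites in common.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use \ref{up} and note that $j\in D_{\ell(a_k)}$ by \ref{binary}, so
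$\ell(b_j)\le j<\ell(a_k)$.

For (2), suppose that there are infinitely many common sites. Then $x$ and
$y$ are infinite. Given $d\in\omega$, take a common site $n$ such that both
$x\cap n$ and $y\cap n$ have an element above $d$. An instruction $k$ with
$\ell(a_k)=n$ satisfies $k\ge n$, so \ref{binary} shows that $d\in x$,
$d\in D_n$ and $d\in y$ are equivalent. Hence $x=y$.
\end{proof}

\subsection{The construction}

For $x\in2^\omega$, let $\tau_x$ exchange $e_x(a_k)$ with $b_k$ for every $k$
active in $x$, and fix all other points. (If $e_x(a_k)=b_k$, this point stays
fixed.) By Lemma \ref{sparse}(1), different active instructions involve
different levels. So $\tau_x$ is a well-defined permutation, equal to its
inverse, and it moves at most two points of each $I_n$. Put
\[
g_x:=\tau_x\circ e_x.
\]
Then $g_x(a_k)=b_k$ whenever $k$ is active in $x$. Extend $x\mapsto g_x$ to a
homomorphism $w\mapsto g_w$ on $\F(2^\omega)$, and let
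\[
X:=\{g_x\mid x\in2^\omega\},\qquad \G:=\{g_w\mid w\in\F(2^\omega)\}.
\]

\begin{lemma}\label{close}
The permutations $g_w$ and $e_w$ differ on at most $2\lh(w)$ points of each
$I_n$.
\end{lemma}

\begin{proof}
For $w=x^{\pm1}$ this holds because $\tau_x$ moves at most two points of
$I_n$. If $w=x^{\pm1}u$ and $g_w(v)\ne e_w(v)$, then either
$g_u(v)\ne e_u(v)$, or $g_x^{\pm1}$ and $e_x^{\pm1}$ differ at $e_u(v)$. As
$e_u$ permutes $I_n$, the lemma follows by induction.
\end{proof}

We prove Theorem \ref{main} in the following form.

\begin{theorem}\label{constructed}
The group $\G$ is a $\Sigma^0_2$ mcg, and $X$ is a $\Pi^0_1$ free basis of
it.
\end{theorem}

The proof consists of four propositions. The first gives maximality.

\begin{proposition}\label{maximal}
Every injection $f\colon\omega\to\omega$ agrees with some element of $\G$ at
infinitely many points.
\end{proposition}

\begin{proof}
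Fix $n$, and call $w\in W_n$ \emph{frequent} if $\sigma_n(w)$ agrees with $f$
at more than $n$ points of $I_n$. Since $f$ is injective, it sends at most
$\sum_{m<n}|I_m|$ points of $I_n$ to a lower level. At most $n|W_n|$ points
$a\in I_n$ satisfy $f(a)=\sigma_n(w)(a)$ for some $w\in W_n$ which is not
frequent. By \ref{large}, some $a\in I_n$ is of neither kind. Take the least
one and put
\[
k(n):=\#(a,f(a)).
\]
Then $k(n)\ge n$, the instruction $k(n)$ satisfies \ref{up}, and
$\delta(k(n))$ is either undefined or frequent. We consider two cases.

\smallskip
\noindent
(1) \emph{There is an infinite sequence $k(n_0)\prec k(n_1)\prec\cdots$.}
Then $n_0<n_1<\cdots$, the words $\delta(k(n_i))$ have the same length and
exponents, and the letters in each position extend one another. Taking unions
gives $w\in\F(2^\omega)$ with $w\res n_i=\delta(k(n_i))$ for all $i$. These
words are frequent, so by Lemma \ref{close}, $g_w$ agrees with $f$ at more
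than $n_i-2\lh(w)$ points of $I_{n_i}$. This holds for every $i$, so $g_w$ is
as required.

\smallskip
\noindent
(2) \emph{There is no such sequence.} Then every non-empty
$S\subseteq\omega$ has an element $n$ such that $k(n)\prec k(m)$ holds for no
$m\in S$. Call such an $n$ \emph{maximal in $S$}. Let $s_0:=\emptyset$. Given
a finite set $s_i$, the set
\[
S_i:=\{n\in\omega\mid s_i\sqsubseteq D_n\}
\]
is non-empty. Let $n_i$ be the least number which is maximal in $S_i$, and
put $s_{i+1}:=s_i\cup\{k(n_i)\}$. Since
$s_i\subseteq D_{n_i}\subseteq n_i\le k(n_i)$, the set $s_{i+1}$ properly
end-extends $s_i$. In particular, $S_{i+1}\subseteq S_i$.

Let $x:=\bigcup_i s_i$, so that $x\cap k(n_i)=s_i$. Each $k(n_i)$ is active
in $x$. Indeed, \ref{binary} holds because $n_i\in S_i$, and \ref{new} holds
because for $j<i$ the number $n_i$ lies in $S_j$, in which $n_j$ is maximal.
Hence $g_x$ agrees with $f$ at the infinitely many points $a_{k(n_i)}$.
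\end{proof}

We turn to cofinitariness. Given a finite set $F\subseteq2^\omega$, let
$\Gamma_F$ be the multigraph on $\omega$ which has, separately for each
$x\in F$,
\begin{itemize}
\item a \emph{plain $x$-edge} from $v$ to $e_x(v)$, for each $v\in\omega$;
\item one \emph{$x$-chord} joining each two distinct points exchanged by
$\tau_x$.
\end{itemize}
This graph is locally finite. A walk may traverse edges in either direction.
A \emph{cycle} is a closed walk of positive length which repeats no edge, and
no vertex except for returning to its start. Loops and pairs of parallel
edges count as cycles.

Choose $N$ so that the sequences $x\res N$, for $x\in F$, are distinct and no
$n\ge N$ is a site of two members of $F$. This is possible by Lemma
\ref{sparse}(2). The lower of the levels of the endpoints of an $x$-chord is
a site of $x$, and different $x$-chords give different sites. Therefore:
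\begin{equation}\label{lowest}\tag{$*$}
\parbox{0.82\textwidth}{If the lowest level visited by a walk is $n\ge N$,
then at most one of the chords on the walk has an endpoint in $I_n$.}
\end{equation}

\begin{lemma}\label{cycles}
For each $L$, the graph $\Gamma_F$ has only finitely many cycles of length
$L$.
\end{lemma}

\begin{proof}
By local finiteness, it suffices to show that only finitely many
$n\ge\max\{N,L\}$ are the lowest level of such a cycle. Consider a cycle $C$
of length $L$ with lowest level $n\ge\max\{N,L\}$. Plain edges preserve
levels, so $C$ would need two chords to leave $I_n$ and return. By
\eqref{lowest}, it therefore stays in $I_n$ and contains at most one chord.

Suppose that $C$ has no chord. Read $x$ or $x^{-1}$ whenever $C$ traverses a
plain $x$-edge forwards or backwards, respectively. This gives a word $w$
over $F$ of length $L$, which is reduced because $C$ repeats no edge. Then
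$w\res n$ is a non-empty word in $W_n$ which fixes a point of $I_n$, contrary
to \ref{free}.

So $C$ has exactly one chord. It joins $e_x(a_k)$ to $b_k$, where $x\in F$
and $k$ is active in $x$. The rest of $C$ joins these two points by $L-1$
plain edges. Hence $b_k=e_w(a_k)$ for some $w\in\F(F)$ with $\lh(w)\le L$,
and so $\delta(k)=w\res n$.

Suppose that cycles at two such levels $n<n'$ give the same pair $(x,w)$,
with instructions $k$ and $k'$. Then $k\prec k'$, and $k<k'$ by Lemma
\ref{sparse}(1). This contradicts \ref{new} for $k'$. As there are only
finitely many pairs $(x,w)$, the lemma follows.
\end{proof}

The first part of the next proposition says that $\G$ is cofinitary and
freely generated by $X$. The second part will be used to compute the
complexity of $\G$.

\begin{proposition}\label{cofinitary}
Let $w\in\F(2^\omega)$ be non-empty, and let $u$ be $w$ without its leftmost
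letter. For all but finitely many $v\in\omega$,
\begin{enumerate}
\item $g_w(v)\ne v$;
\item $\ell(g_u(v))\ge\min\{\ell(v),\ell(g_w(v))\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F$ be the set of $x\in2^\omega$ occurring in $w$. Starting at $v$, read
$w$ from right to left and walk in $\Gamma_F$ as follows. For a letter $x$,
follow the plain $x$-edge forwards, and then the $x$-chord at the vertex
reached, if there is one. For a letter $x^{-1}$, follow the $x$-chord at the
current vertex, if there is one, and then the plain $x$-edge backwards. This
walk has length between $1$ and $2\lh(w)$, passes through $g_u(v)$, and ends
at $g_w(v)$.

No step of the walk reverses the preceding step. This could only happen where
two letters with the same $x$ meet, and these have the same exponent because
$w$ is reduced. But then one of the two steps is plain, and the other is a
chord or a plain step in the same direction. Consequently, if the walk
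repeats a vertex, then a shortest closed segment of it is a cycle, of length
at most $2\lh(w)$.

By Lemma \ref{cycles}, only finitely many vertices lie on such a cycle or
have level below $N$. By local finiteness, the walk avoids these vertices for
all but finitely many $v$. It then repeats no vertex, which gives (1). If (2)
failed, the lowest level $n$ of the walk would be below the levels of both
its ends. The walk would then enter and leave $I_n$ by two different chords,
contrary to \eqref{lowest}.
\end{proof}

It remains to compute the complexity of $X$ and of $\G$.

\begin{proposition}\label{closed}
The set $X$ is a $\Pi^0_1$ subset of $\baire$.
\end{proposition}

\begin{proof}
For $f\in\baire$, we have $f=g_x$ if and only if $f\circ e_x^{-1}=\tau_x$.
Two total functions on $\omega$ are equal as soon as their graphs agree off
the diagonal. So $f=g_x$ is equivalent to
\[
(\forall v\ne v')\ \big[\,f(e_x^{-1}(v))=v'\iff\tau_x(v)=v'\,\big].
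\]
For $v\ne v'$, the equation $\tau_x(v)=v'$ says that $\#(e_x^{-1}(v),v')$ or
$\#(e_x^{-1}(v'),v)$ is active in $x$, and this is decidable from $x$. Thus
$f=g_x$ is a $\Pi^0_1$ property of $(x,f)$. By Fact \ref{bounded},
$(\exists x\in2^\omega)\,f=g_x$ is a $\Pi^0_1$ property of $f$.
\end{proof}

\begin{proposition}\label{sigma}
The group $\G$ is a $\Sigma^0_2$ subset of $\baire$.
\end{proposition}

\begin{proof}
For any $h\in\baire$, define
\[
h^*(n):=\max\big(\{n\}\cup\{\ell(h(v))\mid\ell(v)\le n\}\big).
\]
This function is non-decreasing, satisfies $h^*(n)\ge n$, and is uniformly
computable from $h$. Moreover, $(h_1\circ h_2)^*\le h_1^*\circ h_2^*$. Since
$e_x$ permutes each $I_n$ and $\tau_x=\tau_x^{-1}$, we also have
$g_x^*=\tau_x^*=(g_x^{-1})^*$.

\begin{claim}\label{dominate}
If $h=g_w$ and $x$ occurs in the reduced word $w$, then $g_x^*$ is eventually
dominated by some iterate of $h^*$.
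\end{claim}

\begin{cproof}
We use induction on $\lh(w)$. Write $w=y^{\varepsilon}u$, where
$y^{\varepsilon}$ is the leftmost letter. Let $M$ be an upper bound for
$\ell(h(v))$ as $v$ ranges over the finitely many exceptions to Proposition
\ref{cofinitary}(2).

We first show that $g_y^*(n)\le h^*(n)$ for all $n\ge M$. We may assume that
$m:=g_y^*(n)$ is greater than $n$. Then $g_y^{\varepsilon}$ sends some point
of level at most $n$ to level $m$. Write this point as $g_u(v)$, so that
$\ell(h(v))=m>M$. Then $v$ is not an exception, and therefore
\[
\min\{\ell(v),m\}\le\ell(g_u(v))\le n.
\]
It follows that $\ell(v)\le n$, and so $h^*(n)\ge m$.

Now $g_u=g_y^{-\varepsilon}\circ h$, so $g_u^*\le g_y^*\circ h^*$, which is
eventually dominated by $h^*\circ h^*$. Hence every iterate of $g_u^*$ is
eventually dominated by an iterate of $h^*$, and the induction hypothesis
takes care of the letters of $u$.
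\end{cproof}

Let $h=g_w$, and write $(h^*)^K$ for the $K$-th iterate of $h^*$. By Claim
\ref{dominate}, if $K$ is large enough, then for every $x$ occurring in $w$
and every $v\in\omega$,
\[
\ell(g_x(v))\le g_x^*(v+K)\le(h^*)^K(v+K).
\]
For arbitrary $h\in\baire$ and $K\in\omega$, let
$\beta(h,K)(v):=\max I_{(h^*)^K(v+K)}$. The map $\beta$ is total and
computable. We have shown that if $h\in\G$, then there are $K,L\in\omega$ and
$\varepsilon_1,\dots,\varepsilon_L\in\{-1,1\}$ such that
\begin{equation}\label{member}\tag{$**$}
(\exists f_1,\dots,f_L\le\beta(h,K))\ \big[\,f_1,\dots,f_L\in X\ \land\
h=f_L^{\varepsilon_L}\cdots f_1^{\varepsilon_1}\,\big].
\end{equation}
Conversely, \eqref{member} obviously implies $h\in\G$.

For permutations $f_i$, the last equation says that $h(v_0)=v_L$ for all
$v_0,\dots,v_L$ such that $f_i(v_{i-1})=v_i$ whenever $\varepsilon_i=1$, and
$f_i(v_i)=v_{i-1}$ whenever $\varepsilon_i=-1$. Together with Proposition
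\ref{closed}, this shows that the condition in brackets is $\Pi^0_1$. By Fact
\ref{bounded}, so is \eqref{member}, uniformly in $K$, $L$ and the exponents.
Hence $\G$ is $\Sigma^0_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{constructed}]
By Proposition \ref{cofinitary}(1), the homomorphism $w\mapsto g_w$ is
injective and $\G$ is cofinitary. In particular, $X$ is a free basis of $\G$.
If $f\in S_\infty\setminus\G$, then Proposition \ref{maximal} gives $h\in\G$
such that $h^{-1}f$ has infinitely many fixed points. As $h^{-1}f$ is not the
identity, no cofinitary group contains $\G\cup\{f\}$. So $\G$ is an mcg.
Propositions \ref{closed} and \ref{sigma} give the complexity of $X$ and $\G$.
\end{proof}

\section{Limitations and open problems}\label{limitations}

As observed in \cite{mejak_schrittesser}, a free mcg cannot be $G_\delta$:
it would be an uncountable free Polish group, and there are none by a theorem
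of Dudley \cite{dudley}. So Theorem \ref{main} is optimal among free groups.
Schembecker \cite{schembecker} has used the theorem, with the strong form of
maximality in Proposition \ref{maximal}, to obtain $\Sigma^0_2$ mcgs which
are direct products of a free group and an arbitrary finite group. Our
construction does not bear on the following question, discussed in
\cite{mejak_schrittesser}, which as far as we know is still open.

\begin{question}
Can an mcg be a $G_\delta$ subset of $\baire$?
\end{question}

\end{document}
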